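\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{(T(t))_{t\ge 0}}

\begin{document}

\title[Polynomial decay by doubling]{Polynomial decay of Hilbert space semigroups by a doubling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Borichev--Tomilov theorem, which relates the polynomial decay of a bounded $C_0$-semigroup on a Hilbert space to the growth of its resolvent on the imaginary axis. One application of Plancherel's theorem compares the orbits at the times $t$ and $2t$, and the optimal rate follows by induction. The argument also applies to arbitrary resolvent growth.
\end{abstract}

\maketitle

\section{Introduction}

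For many dissipative partial differential equations, such as damped wave equations, the energy of smooth solutions decays at a definite rate although there is no uniform exponential decay. Since the work of Lebeau \cite{Le96}, such rates have often been found by writing the equation as $\dot x(t)=Ax(t)$, where $A$ generates a bounded $C_0$-semigroup $\TT$, and estimating the resolvent $R(is,A)=(is-A)^{-1}$ for real $s$. The behaviour of the classical solutions is then measured by $\|T(t)A^{-1}\|$. An account of the subject is given in \cite{CST20}.

For polynomially growing resolvents, the general estimate of \cite{BaDu08} takes the following form.

\begin{theorem}[Batty, Duyckaerts]\label{bd}
Suppose that $A$ generates a bounded $C_0$-semigroup $\TT$ on a Banach space, that $i\R\subset\varrho(A)$, and that $\|R(is,A)\|={\rm O}(|s|^\alpha)$ as $|s|\to\infty$, for some $\alpha>0$. Then
$$
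\|T(t)A^{-1}\|={\rm O}\Bigl(\Bigl(\frac{\log t}{t}\Bigr)^{1/\alpha}\Bigr),\qquad t\to\infty .
$$
\end{theorem}

Borichev and Tomilov \cite[Theorem 2.4]{BoTo10} proved that on a Hilbert space the logarithm can be removed, and that the resolvent bound is equivalent to each of four decay properties. Their theorem is the subject of this note, and it is stated as Theorem~\ref{main} below. They also showed that the logarithm is needed on general Banach spaces; we do not revisit those examples.

We know of three approaches to the theorem. The original one first shows that $R(\lambda,A)(-A)^{-\alpha}$ is bounded in the right half-plane, using the maximum principle and a lemma on fractional powers \cite[Lemma 2.3]{BoTo10}. It then applies a resolvent criterion for boundedness of semigroups to an operator matrix, and reaches $T(t)A^{-1}$ by interpolation. Batty, Chill and Tomilov \cite[Theorem 4.7]{BCT16} replaced the matrix step by a short direct use of Plancherel's theorem. The half-plane bound is a hypothesis of their result, so the first and the last steps remain. Rozendaal, Seifert and Stahn \cite[Theorem 3.2]{RSS19} avoided fractional powers and treated all resolvent bounds of positive increase. They split a polynomially weighted orbit by a mollifier, estimate one part by repeated integration by parts, and represent the other, after a limiting argument, through a Fourier multiplier containing $R(is,A)^n$, $n=\lceil 1/\alpha\rceil$.

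Our proof rests on the inequality
\begin{equation}\label{intro}
\|T(t)x\|\le C\Bigl(\frac{r^\alpha}{t}\,\|x\|+\frac1r\,\|Ax\|\Bigr),
\qquad x\in D(A),\ t>0,\ r\ge1,
\end{equation}
which is obtained by multiplying the orbit by one arch of a sine. Optimizing in $r$ gives only the rate $t^{-1/(\alpha+1)}$. However, if we apply \eqref{intro} to $T(t)x$ in place of $x$, with $r$ a small multiple of $t^{1/\alpha}$, then we find that $g(t)=t^{1/\alpha}\|T(t)A^{-1}\|$ satisfies
$$
g(2t)\le \tfrac12\, g(t)+C
$$
for large $t$. Hence $g$ is bounded. This argument involves no complex analysis, fractional powers, powers of the resolvent or mollifiers, and it uses the resolvent on the imaginary axis only. Fractional powers are needed only for the remaining statements of the theorem, and the `o' statements follow by density, without a Tauberian theorem.

The ingredients have a history. A cut-off in time followed by Plancherel's theorem is the device by which Burq and Zworski \cite{BuZw04} and Miller \cite{Mi05} derive observability of unitary groups from resolvent inequalities. It was used for the Gearhart--Pr\"uss theorem by Helffer and Sj\"ostrand \cite{HeSj10} and by Wei \cite{We21}; see \cite{DeSe22} for another short proof of that theorem. Our Lemma~\ref{step} is this device with $A$ itself in the role of the observation operator. The separation of frequencies at a level depending on $t$ occurs in \cite{BaDu08} and \cite{RSS19}, and the iteration of a finite-time inequality is familiar in stabilization theory, see e.g.\ \cite{AmTu01}. What appears to be new is that these elementary steps together give the optimal rate.

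All spaces are complex. We write $D(A)$ and $\varrho(A)$ for the domain and the resolvent set of $A$, and
$$
K:=\sup_{t\ge0}\|T(t)\|
$$
for the bound of the semigroup under consideration. The letter $C$ stands for positive constants, not always the same.

Section~\ref{poly} contains the complete proof of the Borichev--Tomilov theorem. In Section~\ref{general}, which is not needed for that proof, we apply the same inequality to arbitrary resolvent growth.

\section{Decay under polynomial resolvent growth}\label{poly}

Two lemmas precede the theorem. The first gives \eqref{intro}, and it is the only place where the Hilbert space structure is used.

\begin{lemma}\label{step}
Let $A$ generate a bounded $C_0$-semigroup $\TT$ on a Hilbert space $H$, and let $i\R\subset\varrho(A)$. Suppose that $m,r\ge1$ and that $\|R(is,A)\|\le m$ for $|s|\le r$. Then
\begin{equation}\label{key}
\|T(t)x\|\le K^2\Bigl(\frac{\pi m}{t}\,\|x\|+\frac1r\,\|Ax\|\Bigr),
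\qquad x\in D(A),\ t>0.
\end{equation}
\end{lemma}

\begin{proof}
For all $s\in\R$ and $y\in D(A)$ we have
\begin{equation}\label{static}
\|y\|\le m\|(is-A)y\|+r^{-1}\|Ay\|.
\end{equation}
For $|s|\le r$ this follows from the hypothesis, and for $|s|>r$ it follows from $r\|y\|\le\|isy\|\le\|(is-A)y\|+\|Ay\|$.

For $0\le\tau\le t$ put $u(\tau)=T(\tau)x$ and $\varphi(\tau)=\sin(\pi\tau/t)$. Write $\|\cdot\|_2$ for the $L^2$-norm on $[0,t]$, and $\widehat v(s)=\int_0^te^{-is\tau}v(\tau)\,d\tau$. Since $A$ is closed, $\widehat{\varphi u}(s)\in D(A)$ and $A\,\widehat{\varphi u}(s)=\widehat{\varphi Au}(s)$. Since $u'=Au$ and $\varphi(0)=\varphi(t)=0$, integration by parts gives
$$
(is-A)\,\widehat{\varphi u}(s)=\widehat{\varphi'u}(s),\qquad s\in\R.
$$
Apply \eqref{static} to $y=\widehat{\varphi u}(s)$ and take $L^2$-norms in $s$. By Plancherel's theorem for $H$-valued functions,
$$
\|\varphi u\|_2\le m\|\varphi'u\|_2+r^{-1}\|\varphi Au\|_2 .
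$$
On $[0,t]$ we have $K^{-1}\|T(t)x\|\le\|u(\tau)\|\le K\|x\|$ and $\|Au(\tau)\|\le K\|Ax\|$. Therefore
$$
K^{-1}\|T(t)x\|\,\|\varphi\|_2\le Km\|x\|\,\|\varphi'\|_2+Kr^{-1}\|Ax\|\,\|\varphi\|_2,
$$
and \eqref{key} follows because $\|\varphi'\|_2=(\pi/t)\|\varphi\|_2$.
\end{proof}

The second lemma translates between the different forms of decay. If $A$ is the invertible generator of a bounded $C_0$-semigroup on a Banach space $X$, then the fractional powers $(-A)^{-\beta}$, $\beta>0$, are bounded, commute with the semigroup, and satisfy $(-A)^{-\beta}(-A)^{-\gamma}=(-A)^{-\beta-\gamma}$. They also obey the classical moment inequality: for $\beta>0$ and $0<\theta<1$ there is $C$ such that
\begin{equation}\label{moment}
\|(-A)^{-\theta\beta}y\|\le C\|y\|^{1-\theta}\|(-A)^{-\beta}y\|^{\theta},\qquad y\in X;
\end{equation}
see \cite[Section II.5]{EnNa00} or \cite[Proposition 6.6.4]{Ha06}. The use of \eqref{moment} below comes from \cite[Proposition 3.1]{BEPS06}.

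\begin{lemma}\label{scale}
Let $A$ be the invertible generator of a bounded $C_0$-semigroup $\TT$ on a Banach space $X$. Fix $\alpha>0$, and put
$$
S_\beta(t)=t^{\beta/\alpha}\,T(t)(-A)^{-\beta},\qquad \beta>0,\ t>0.
$$
If $S_\beta$ is bounded in norm for one $\beta>0$, then for every $\gamma>0$ the function $S_\gamma$ is bounded in norm and $S_\gamma(t)x\to0$ as $t\to\infty$, for all $x\in X$.
\end{lemma}

\begin{proof}
Choose an integer $n>\gamma/\beta$. The function $S_{n\beta}(t)=n^{n\beta/\alpha}S_\beta(t/n)^n$ is bounded. By \eqref{moment}, with $n\beta$ in place of $\beta$, $\theta=\gamma/(n\beta)$ and $y=T(t)x$,
$$
\|S_\gamma(t)\|\le CK^{1-\theta}\|S_{n\beta}(t)\|^\theta .
$$
So $S_\gamma$ is bounded for every $\gamma>0$. Consequently $S_\gamma(t)A^{-1}=-t^{-1/\alpha}S_{\gamma+1}(t)\to0$ as $t\to\infty$. Thus the bounded family $S_\gamma(t)$ tends to zero pointwise on the dense set $D(A)$, and hence on $X$.
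\end{proof}

We can now prove \cite[Theorem 2.4]{BoTo10}. Its substance is the implication ${\rm(i)}\Rightarrow{\rm(iv)}$, which depends on Lemma~\ref{step} alone.

\begin{theorem}[Borichev, Tomilov]\label{main}
Suppose that $A$ generates a bounded $C_0$-semigroup $\TT$ on a Hilbert space $H$ and that $i\R\subset\varrho(A)$. For each $\alpha>0$, any one of the following statements implies all the others:
\begin{enumerate}
\item[(i)] $\|R(is,A)\|={\rm O}(|s|^\alpha)$ as $|s|\to\infty$;
\item[(ii)] $\|T(t)(-A)^{-\alpha}\|={\rm O}(t^{-1})$ as $t\to\infty$;
\item[(iii)] $\|T(t)(-A)^{-\alpha}x\|={\rm o}(t^{-1})$ as $t\to\infty$, for every $x\in H$;
\item[(iv)] $\|T(t)A^{-1}\|={\rm O}(t^{-1/\alpha})$ as $t\to\infty$;
\item[(v)] $\|T(t)A^{-1}x\|={\rm o}(t^{-1/\alpha})$ as $t\to\infty$, for every $x\in H$.
\end{enumerate}
\end{theorem}

\begin{proof}
${\rm(i)}\Rightarrow{\rm(iv)}$: Since the resolvent is continuous on $i\R$, there is $L\ge1$ such that $\|R(is,A)\|\le Lr^\alpha$ whenever $r\ge1$ and $|s|\le r$. Apply Lemma~\ref{step} with $m=Lr^\alpha$ to the vectors $T(t)A^{-1}x$, $\|x\|\le1$. This gives
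\begin{equation}\label{double}
\|T(2t)A^{-1}\|\le\frac{\pi K^2Lr^\alpha}{t}\,\|T(t)A^{-1}\|+\frac{K^3}{r},
\qquad t>0,\ r\ge1.
\end{equation}
Define $t_0=2^{1+1/\alpha}\pi K^2L$ and $g(t)=t^{1/\alpha}\|T(t)A^{-1}\|$. For $t\ge t_0$ take $r=(t/t_0)^{1/\alpha}$ in \eqref{double} and multiply by $(2t)^{1/\alpha}$. We obtain
$$
g(2t)\le\tfrac12\,g(t)+C_0,\qquad t\ge t_0,
$$
where $C_0=K^3(2t_0)^{1/\alpha}$. Let $G\ge2C_0$ be an upper bound for $g$ on $[t_0,2t_0]$. By induction, $g\le G$ on $[2^nt_0,2^{n+1}t_0]$ for all $n\ge0$, which proves (iv).

${\rm(iv)}\Rightarrow{\rm(i)}$: We follow \cite[Proposition 1.3]{BaDu08}. Fix $C$ such that $\|T(t)A^{-1}\|\le Ct^{-1/\alpha}$ for all $t>0$. Let $s\ne0$, $z\in H$ and $y=R(is,A)z$. The derivative of $\tau\mapsto e^{-is\tau}T(\tau)y$ is $-e^{-is\tau}T(\tau)z$, and $Ay=isy-z$. Hence
$$
\|y\|\le\|T(t)y\|+Kt\|z\|\le Ct^{-1/\alpha}\bigl(|s|\,\|y\|+\|z\|\bigr)+Kt\|z\|.
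$$
The choice $t=(2C|s|)^\alpha$ yields $\|R(is,A)\|\le|s|^{-1}+2K(2C|s|)^\alpha$.

Finally, in the notation of Lemma~\ref{scale}, (ii) and (iv) say that $S_\alpha$ and $S_1$, respectively, are bounded, while (iii) and (v) say that they tend to zero strongly. By that lemma, each of (ii) and (iv) implies all four statements. The uniform boundedness principle gives ${\rm(iii)}\Rightarrow{\rm(ii)}$ and ${\rm(v)}\Rightarrow{\rm(iv)}$.
\end{proof}

\begin{remark}
If the resolvent is bounded by $m\ge1$ on the whole of $i\R$, then letting $r\to\infty$ in \eqref{key} gives $\|T(t)\|\le\pi K^2m/t$, so the semigroup is exponentially stable. This is the cut-off proof of the Gearhart--Pr\"uss theorem for bounded semigroups; compare \cite{We21}. The polynomial case costs only the last term in \eqref{static} and the induction on $g$.
\end{remark}

\section{Decay under general resolvent growth}\label{general}

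Lemma~\ref{step} makes no reference to polynomials. If we double the frequency $r$ at each step, rather than the time, it gives a rate for any resolvent bound.

\begin{theorem}\label{gen}
Let $A$ generate a bounded $C_0$-semigroup $\TT$ on a Hilbert space, and let $i\R\subset\varrho(A)$. Let $M:[1,\infty)\to[1,\infty)$ be a continuous non-decreasing function such that $\|R(is,A)\|\le M(r)$ whenever $r\ge1$ and $|s|\le r$, and put
$$
N(r)=\int_1^r M(s)\,\frac{ds}{s},\qquad r\ge1.
$$
Then, with $c=(\log2)/(4\pi K^2)$ and $B=\max(\|A^{-1}\|,4K^3)$,
$$
\|T(t)A^{-1}\|\le\frac{2KB}{N^{-1}(ct)},\qquad t\ge0.
$$
\end{theorem}

\begin{proof}
Put $f(t)=\|T(t)A^{-1}\|$, $t_0=0$ and $t_{n+1}=t_n+4\pi K^2M(2^n)$. Apply Lemma~\ref{step} to the vectors $T(t_n)A^{-1}x$, $\|x\|\le1$, with $r=2^n$, $m=M(2^n)$ and $t=t_{n+1}-t_n$. We get
$$
f(t_{n+1})\le\tfrac14f(t_n)+K^32^{-n},
$$
so $f(t_n)\le B2^{-n}$ by induction. Moreover $ct_n\le N(2^n)$, because $M(2^j)\log2\le N(2^{j+1})-N(2^j)$ for all $j\ge0$. Given $t\ge0$, choose $n$ with $2^n\le N^{-1}(ct)<2^{n+1}$. Then $t_n\le t$, and $f(t)\le Kf(t_n)\le 2KB/N^{-1}(ct)$.
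\end{proof}

\begin{remark}
Suppose that $M$ has positive increase, that is, $M(r)/M(s)\ge b(r/s)^a$ for some $a,b>0$ and all $r\ge s\ge1$. Then $N\le M/(ab)$. With $M^{-1}(t)=\sup\{r:M(r)\le t\}$, it follows that $N^{-1}(ct)\ge M^{-1}(abct)$ for large $t$. Positive increase also shows that $M^{-1}(abct)$ is comparable to $M^{-1}(t)$. Thus Theorem~\ref{gen} contains the estimate $\|T(t)A^{-1}\|={\rm O}(1/M^{-1}(t))$ of \cite[Theorem 3.2]{RSS19}. Other estimates which do not require positive increase can be found in \cite[Section 4]{RSS19}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AmTu01} K. Ammari and M. Tucsnak, \emph{Stabilization of second order evolution equations by a class of unbounded feedbacks}, ESAIM Control Optim. Calc. Var. \textbf{6} (2001), 361--386.

\bibitem{BEPS06} A. B\'atkai, K.-J. Engel, J. Pr\"uss and R. Schnaubelt, \emph{Polynomial stability of operator semigroups}, Math. Nachr. \textbf{279} (2006), 1425--1440.

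\bibitem{BCT16} C. J. K. Batty, R. Chill and Yu. Tomilov, \emph{Fine scales of decay of operator semigroups}, J. Eur. Math. Soc. \textbf{18} (2016), 853--929.

\bibitem{BaDu08} C. J. K. Batty and T. Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. \textbf{8} (2008), 765--780.

\bibitem{BoTo10} A. Borichev and Yu. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. \textbf{347} (2010), 455--478.

\bibitem{BuZw04} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004), 443--471.

\bibitem{CST20} R. Chill, D. Seifert and Yu. Tomilov, \emph{Semi-uniform stability of operator semigroups and energy decay of damped waves}, Philos. Trans. Roy. Soc. A \textbf{378} (2020), 20190614.

\bibitem{DeSe22} F. Dell'Oro and D. Seifert, \emph{A short elementary proof of the Gearhart--Pr\"uss theorem for bounded semigroups}, arXiv:2206.06078.

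\bibitem{EnNa00} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{Ha06} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

\bibitem{HeSj10} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.

\bibitem{Le96} G. Lebeau, \emph{\'Equation des ondes amorties}, in: Algebraic and Geometric Methods in Mathematical Physics (Kaciveli, 1993), Kluwer, Dordrecht, 1996, 73--109.

\bibitem{Mi05} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. \textbf{218} (2005), 425--444.

\bibitem{RSS19} J. Rozendaal, D. Seifert and R. Stahn, \emph{Optimal rates of decay for operator semigroups on Hilbert spaces}, Adv. Math. \textbf{346} (2019), 359--388.

\bibitem{We21} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. \textbf{64} (2021), 507--518.

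\end{thebibliography}

\end{document}
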